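\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{Lindenbaum}{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[The Cube Property for Linear Orders]{A Short Proof of the Cube Property for Linear Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ervin answered a 1958 question of Sierpi\'nski by showing that a linear order isomorphic to one of its lexicographical powers $X^n$, $n>1$, is isomorphic to its square. We give a short, self-contained proof that handles every exponent and every configuration of endpoints at once. The same argument shows that no nontrivial group can be represented by linear orders under the lexicographical product.
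\end{abstract}

\maketitle

\section{Introduction}

A class of structures with a product has the \emph{cube property} if each of its members that satisfies $X^3 \cong X$ also satisfies $X^2 \cong X$. Many familiar classes lack this property. Hanf \cite{Hanf} found a counterexample among Boolean algebras, Corner \cite{Corner} among countable abelian groups, and Gowers \cite{Gowers} among Banach spaces.

Sierpi\'nski \cite[p.~232]{Sierpinski} asked for a counterexample in the class $(LO, \times)$ of linear orders with the lexicographical product. Nearly sixty years later, Ervin \cite{Ervin} showed that there is none. The purpose of this paper is to give a simpler proof of his result, which is Theorem \ref{mainthm} below.

\begin{mt}
(Ervin) Let $X$ be a linear order. If $X^n \cong X$ for some $n>1$, then $X^2 \cong X$.
\end{mt}

The only earlier proof we know is the one in \cite{Ervin}. It has three parts. First, the solutions of $A^2X \cong X$ are represented as sums over $A^{\omega}$ whose summands are constant on the classes of a refinement of tail-equivalence. Second, when $A$ has a suitable partition into intervals, a \emph{parity-reversing} automorphism of $A^{\omega}$ is assembled from Schroeder-Bernstein maps on intervals with eventually periodic endpoints. The construction depends on which endpoints $A$ has. Third, the required partition is obtained for $A=X$ from the isomorphism $X \times X^2 \cong X$. The first two parts are then adapted to higher exponents.

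We replace the first two parts by a brief observation, Lemma \ref{ends}: two orders are isomorphic as soon as they share an initial segment and a final segment that are large enough to contain convex copies of them. We cut $X^2$ and $X^3$ into corresponding pieces to which this applies, and conclude that $X^2 \cong X^3$. Since only the two ends of a piece matter, there is no need for coordinates on $X$. The argument uses no sequence space, representation theorem, tail-equivalence, or automorphisms, and it is the same for every $n$.

Several ingredients come from earlier work. The plan of cutting along countable spanning sequences and joining isomorphisms of Schroeder-Bernstein type is Ervin's. So is the partition in Lemma \ref{cover}, which is the third part of his proof and for which we give a direct argument. Lemma \ref{ends} is an easy consequence of a classical theorem of Lindenbaum. Orders containing two disjoint convex copies of themselves were studied by Ervin and Gu \cite{ErvinGu}. They showed that a countable order of this kind is an interval in a shuffle, and that its two ends govern which left factors it absorbs. What we add is the use of Lemma \ref{ends} to compare products of arbitrary cardinality, in Proposition \ref{compare}.

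Section 2 fixes terminology and proves Lindenbaum's theorem. Section 3 contains the comparison of products, and Section 4 gives the partition and the proof of the main theorem. No outside result is needed for these proofs. In Section 5 we apply the argument to a question from \cite{Ervin} on representing groups.

\section{Preliminaries}

\subsection{Terminology}
We work in ZFC, and all orders are linear. An \emph{interval} is a convex subset. We write $P \sqsubseteq Q$ if $P$ is isomorphic to an interval of $Q$. We say that $Q$ \emph{begins with} $P$ if $P$ is isomorphic to an initial segment of $Q$, and that $Q$ \emph{ends with} $P$ if $P$ is isomorphic to a final segment of $Q$. All three relations are transitive.

The sum $P+Q$ is $P$ followed by $Q$. The product $AX$ is $A \times X$ ordered lexicographically, so it consists of one copy of $X$ for each point of $A$. The product is associative up to isomorphism, and a partition of $A$ into intervals $C$ induces a partition of $AX$ into the intervals $CX$, arranged in the same order. In particular $CX \sqsubseteq AX$ for every interval $C$ of $A$, and $X \sqsubseteq AX$ if $A \neq \emptyset$. A product of nonempty orders has a left endpoint exactly when all of its factors do, and likewise for right endpoints.

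A \emph{spanning sequence} in an order $C$ is a strictly increasing sequence $(c_i)_{i \in I}$, indexed by a nonempty interval $I$ of $\mathbb{Z}$, such that every $c \in C$ satisfies $c_i \leq c \leq c_j$ for some $i, j \in I$. Its first term, if there is one, is the left endpoint of $C$, and its last term, if there is one, is the right endpoint. A nonempty order with a countable cofinal subset and a countable coinitial subset has a spanning sequence: start at any point and proceed cofinally upward and coinitially downward, stopping on either side if an endpoint is reached.

\subsection{Lindenbaum's theorem}
The following result goes back to \cite{LT}. We include the standard proof.

\begin{Lindenbaum}
(Lindenbaum) If $Q$ begins with $P$ and $P$ ends with $Q$, then $P \cong Q$.
\end{Lindenbaum}

\begin{proof}
The hypotheses let us write $P = U + f[P] + V$, where $f: P \to P$ is an order embedding and $Q \cong P+V$. Then $f^k[P] = f^k[U] + f^{k+1}[P] + f^k[V]$ for every $k \geq 0$, so
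\[
\cdots + f^2[V] + f[V] + V
\]
is a final segment of $P$. Appending another copy of $V$ does not change the order type of this segment. Hence $P \cong P+V \cong Q$.
\end{proof}

\section{When $CX \cong CAX$}

We first give a criterion for two orders to be isomorphic. The opening step of its proof amounts to a well-known form of Lindenbaum's theorem, namely that $P \cong U+P+V$ implies $P \cong U+P$ (see for example \cite{Sketch}).

\begin{lemma}\label{ends}
Suppose that $P$ and $Q$ both begin with $S$ and both end with $T$. If $P \sqsubseteq S$ and $Q \sqsubseteq T$, then $P \cong Q$.
\end{lemma}

\begin{proof}
Since $P \sqsubseteq S$, the order $S$ begins with $U+P$ for some $U$. Then $P$ begins with $U+P$, while $U+P$ ends with $P$, so $U+P \cong P$ by Lindenbaum's theorem. Thus $S$ begins with $P$, and therefore $Q$ begins with $P$. The mirror image of this argument, applied to $Q \sqsubseteq T$, shows that $P$ ends with $Q$. By Lindenbaum's theorem again, $P \cong Q$.
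\end{proof}

To apply the lemma to a product $CX$, we make cuts \emph{inside} the copies of $X$, always at the same place. The resulting pieces then have ends that we know.

\begin{proposition}\label{compare}
Let $A, C, X$ be nonempty orders such that
\begin{enumerate}
\item[1.] $C$ has a spanning sequence,
\item[2.] if $C$ has a left (respectively, right) endpoint, then so does $A$,
\item[3.] $CX \sqsubseteq X$ and $CAX \sqsubseteq X$.
\end{enumerate}
Then $CX \cong CAX$.
\end{proposition}

\begin{proof}
We may assume that $A$ has at least two points. Let $Y = AX$. Since $Y \sqsubseteq CY \sqsubseteq X$, there are two disjoint intervals of $X$ isomorphic to $X$. Cutting between them gives
\[
X = L+R, \qquad X \sqsubseteq L, \qquad X \sqsubseteq R.
\]
Fix $a \in A$, and write $A = A_{<a} + \{a\} + A_{>a}$. Making the same cut in the copy of $X$ at $a$ gives
\[
Y = L'+R', \qquad L' \cong A_{<a}X + L, \qquad R' \cong R + A_{>a}X.
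\]
In particular, $L'$ ends with $L$ and $R'$ begins with $R$.

Let $(c_i)_{i \in I}$ be a spanning sequence in $C$. For each $i \in I$, cut the copy of $X$ at $c_i$ in $CX$ between $L$ and $R$, and cut the copy of $Y$ at $c_i$ in $CY$ between $L'$ and $R'$. Because the sequence spans $C$, this partitions $CX$ and $CY$ into the following corresponding pieces, where $(c_i, c_{i+1})$ is the possibly empty open interval in $C$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \text{in } CX & \text{in } CY \\ \hline
\text{between cuts $i$ and $i+1$} & R + (c_i, c_{i+1})X + L & R' + (c_i, c_{i+1})Y + L' \\
\text{below the first cut, if any} & L & L' \\
\text{above the last cut, if any} & R & R'
\end{array}
\]
It suffices to show that the two pieces in each row are isomorphic. By (3.), every piece is isomorphic to an interval of $X$, hence to an interval of $L$ and to an interval of $R$. So Lemma \ref{ends} is available with any $S, T \in \{L, R\}$.

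The pieces in the first row both begin with $R$ and both end with $L$, so they are isomorphic.

If the second row occurs, then $C$ has a left endpoint, and by (2.) so does $A$. Thus $A_{<a}$ is empty or has a left endpoint, so either $L' \cong L$ or $L'$ begins with $X = L+R$. In either case $L$ and $L'$ both begin with $L$ and both end with $L$, so they are isomorphic. The third row is symmetric.
\end{proof}

\section{The isomorphism $X^n \cong X$}

It remains to divide $X$ into intervals $C$ to which Proposition \ref{compare} applies. The partition we use is the one found in \cite[Section 4]{Ervin}.

\begin{lemma}\label{cover}
(Ervin) Suppose that $X$ is nonempty and $X \cong XB$. Then $X$ can be partitioned into intervals, each of which has a spanning sequence and has a left (respectively, right) endpoint only if $B$ does.
\end{lemma}

\begin{proof}
Let $p: X \to X$ be an isomorphism $X \to XB$ followed by projection to the first coordinate. Then $p$ is a weakly increasing surjection, and $p^{-1}[D] \cong DB$ for every $D \subseteq X$. Hence each iterate $p^k$ is a weakly increasing surjection whose fibers are intervals isomorphic to $B^k$.

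Call $x$ and $y$ equivalent if $p^k(x) = p^k(y)$ for some $k$, and hence for all larger $k$. The equivalence class $C$ of a point $x$ is the union of the intervals
\[
J_1 \subseteq J_2 \subseteq \cdots, \qquad J_k = \{y \in X: p^k(y) = p^k(x)\},
\]
so it is an interval.

If $B$ has a right endpoint, then so does each $J_k \cong B^k$, and these endpoints form a countable cofinal subset of $C$. If $B$ has no right endpoint, then for each $k$ there is a point $z > p^k(x)$ in the same fiber of $p$ as $p^k(x)$. Choose $y_k$ with $p^k(y_k) = z$. Then $y_k$ belongs to $J_{k+1}$ and lies strictly above all of $J_k$. So the $y_k$ are cofinal in $C$, and $C$ has no right endpoint.

Symmetrically, $C$ has a countable coinitial subset, and has no left endpoint if $B$ has none. Thus the equivalence classes form the desired partition.
\end{proof}

\begin{theorem}\label{mainthm}
If $X^n \cong X$ for some $n>1$, then $X^2 \cong X$. Consequently $X^m \cong X$ for every $m \geq 1$.
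\end{theorem}

\begin{proof}
We may assume that $X \neq \emptyset$ and $n \geq 3$, so that $X^2 \sqsubseteq X^3 \sqsubseteq X^n \cong X$. Partition $X$ by Lemma \ref{cover} with $B = X^{n-1}$, and let $C$ be one of the parts. If $C$ has a left or right endpoint, then $X^{n-1}$, and hence $X$, has an endpoint on the same side. Moreover $CX \sqsubseteq X^2 \sqsubseteq X$ and $CX^2 \sqsubseteq X^3 \sqsubseteq X$. So Proposition \ref{compare} with $A = X$ gives $CX \cong CX^2$. Summing over the parts in their order in $X$, we get
\[
X^2 \cong \sum_C CX \cong \sum_C CX^2 \cong X^3.
\]
Multiplying repeatedly by $X$ shows that the powers $X^m$, $m \geq 2$, are all isomorphic. One of them is $X^n \cong X$.
\end{proof}

\section{Related Problems}

A semigroup is \emph{represented} in $(LO, \times)$ if one can assign pairwise non-isomorphic orders $X_g$ to its elements $g$ so that $X_{gh} \cong X_gX_h$ for all $g, h$. The main theorem excludes the nontrivial finite cyclic groups. Ervin asked whether any nontrivial group can be represented \cite[Section 7, Question 6 in the arXiv version]{Ervin}, and we do not know of an earlier answer. Since Proposition \ref{compare} involves no periodicity, it applies equally to elements of infinite order.

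\begin{theorem}
No nontrivial group is represented in $(LO, \times)$.
\end{theorem}

\begin{proof}
Let $E$, $G$, $H$ represent the identity, an element $g$, and $g^{-1}$, respectively. We show that $G \cong E$. If $E$ is empty, then so is $G \cong EG$. Otherwise, since $E \cong HG$, the order $G$ is nonempty, has an endpoint on each side on which $E$ does, and satisfies $G \sqsubseteq E$.

Partition $E$ by Lemma \ref{cover}, using $E \cong EE$. Each part $C$ satisfies $CE \sqsubseteq EE \cong E$ and $CGE \sqsubseteq EGE \cong G \sqsubseteq E$. Proposition \ref{compare} with $A = G$ and $X = E$ gives $CE \cong CGE$. Summing over the parts, $E \cong EE \cong EGE \cong G$.
\end{proof}

The hypothesis that $C$ has a spanning sequence cannot be dropped from Proposition \ref{compare}. Let $A = \omega_1^* + \omega_1$, where $\omega_1^*$ is the reverse of $\omega_1$. Ervin \cite[Section 6]{Ervin} constructed an order $X$ with $A^2X \cong X$ and $AX \not\cong X$. With $C = A$, hypotheses (2.) and (3.) hold but the conclusion fails.

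Sierpi\'nski also asked whether one of the isomorphisms $X^2 \cong Y^2$ and $X^3 \cong Y^3$ can hold without the other; see \cite{ErvinDiv} for a discussion. Our argument does not settle this, since neither isomorphism forces $X$ to contain disjoint convex copies of itself.

\end{document}
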